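\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Choreographies without self-intersections]
{Choreographies without self-intersections in the N-body problem - the circle is the only one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which closed curves can be traced by $N$ gravitating bodies
that follow one another. We prove that a choreography whose curve has
no self-intersection in the plane is a uniform circular motion. In
space of any dimension the same holds as soon as one parallel or
perspective image of the curve has no self-intersection. The number of
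bodies, the masses and the time lags are arbitrary, and no symmetry or
minimality is assumed. As a consequence, Chenciner's question whether
a choreography can have unequal masses has a negative answer on all
such curves, for every $N$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
This paper is about the possible shapes of those periodic solutions of
the $N$-body problem in which all the bodies share one orbit. We take
$N\geq 2$ positive masses $m_i$ at positions $q_i\in\R^d$, $d\geq 2$,
moving according to
\begin{equation}\label{eq:nbp}
 \ddot q_i=\sum_{j\neq i} m_j\,a(r_{ij})\,(q_j-q_i),
 \qquad r_{ij}=|q_i-q_j| .
\end{equation}
Newton's law corresponds to $a(r)=r^{-3}$. Outside
Section~\ref{sec:masses} we assume only that
\begin{equation}\label{eq:force}
 a \text{ is real analytic on } (0,\infty),\qquad a>0,\qquad a'<0 .
\end{equation}

A {\em choreography} is a collision-free solution of the form
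$q_i(t)=q(t+\tau_i)$, where $q:\R\to\R^d$ is periodic. The numbers
$\tau_i$ are the {\em lags}, and $T$ denotes the minimal period of $q$.
The ``simple choreographies'' of \cite{CGMS,KZ} are the case of equal
masses and equally spaced lags. We keep the word {\em simple} for
curves: a $T$-periodic curve is simple if it is injective on $\R/T\Z$.

The classical example is Lagrange's rotating regular polygon, whose
curve is a circle. The next one, the Eight, was discovered numerically
by Moore \cite{M}, and its existence was proved by Chenciner and
Montgomery \cite{CM}. Gerver and Sim\'o then computed a great variety
of other curves \cite{CGMS,S}. Kapela and Zgliczy\'nski \cite{KZ} gave
computer assisted proofs of existence and local uniqueness for the
Eight, for Gerver's orbit and for a chain of six bodies. Variational
existence proofs followed, for Gerver's orbit in \cite{Sh} and for
linear chains with any number of bodies in \cite{Y}.

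Much less is known about which curves do {\em not} occur. The
uniqueness theorems known to us are local, as in \cite{KZ}, or concern
minimizers of the action. Barutello and Terracini \cite{BT} showed that
the circle is the absolute minimizer among equal mass choreographies,
and Stavriianov \cite{St} has recently shown, with a computer, that the
Eight is the only minimizer in its symmetry class. Such theorems do not
restrict the other solutions. Yet in the published pictures known to
us, every planar curve except the circle crosses itself.

In Section~\ref{sec:simple} we prove that this is a general law:
{\em a planar choreography on a simple curve is a uniform circular
motion.} More generally, if a choreography in $\R^d$ is not a uniform
circular motion, then its curve has a self-intersection in every
projection to a plane (Theorem~\ref{thm:main}).

In Section~\ref{sec:masses} we apply this to Chenciner's question
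\cite{Ch} whether a choreography with equally spaced lags can have
unequal masses. He showed that in the plane it cannot if $N\leq5$, and
Celli \cite{Ce} obtained the negative answer for the logarithmic
potential. We obtain it for Newton's law and every $N$, on all curves
with a simple projection. We do not settle the question for the
remaining curves. In Section~\ref{sec:buck} we show that many of the
approximate solutions found by Buck \cite{B} for large $N$ are not close
to any true choreography. Section~\ref{sec:general} contains a theorem
on crossings in arbitrary planar periodic solutions.

The proofs use no computer. Their starting point is that a periodic
solution, integrated over one period, is a structure in static
equilibrium. The orbits act as strings under tension, and the segments
joining the bodies act as struts. This allows us to use two ideas from
the theory of frameworks.

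The first is the stress function of Airy and Maxwell, together with a
study of the set where it is maximal. This is how Connelly, Demaine and
Rote \cite{CDR} solved the carpenter's rule problem. Their result was
applied to repulsive energies of polygons in \cite{CDIO} and carried
over to curves by Pardon \cite{P}. For a curve with nonvanishing
velocity, the convexity statement in our Lemma~\ref{lem:convex} is
essentially contained in \cite{P}. We give a short proof which allows
cusps and several orbits.

The second is Connelly's theorem \cite{Co} that a convex polygon, with
cables on its sides and struts inside, has a positive semidefinite
stress matrix. It has recently been used for central configurations in
\cite{D}. We need a version for curves, and we prove it by a different
method, based on harmonic extension (Lemma~\ref{lem:positive}). Applied
to the velocity $\dot q$, it forces the bodies to move rigidly.

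\section{Two tools from statics}
\label{sec:tools}

\subsection{Notation}
Let $\T=\R/T\Z$. Points of the plane are written $z=(x,y)$. A
{\em stressed system} consists of analytic maps
$\gamma_1,\dots,\gamma_N:\T\to\R^2$, with $\gamma_i(t)\neq\gamma_j(t)$
for $i\neq j$ and all $t$, and of positive analytic functions $p_i$ and
$b_{ij}=b_{ji}$ on $\T$, such that
\begin{equation}\label{eq:stressed}
 \frac{d}{dt}\big(p_i\dot\gamma_i\big)
 =\sum_{j\neq i}b_{ij}\,(\gamma_j-\gamma_i),\qquad i=1,\dots,N .
\end{equation}
For $N$-tuples $f=(f_i)$ and $g=(g_i)$ of smooth real functions on $\T$
put
\begin{equation}\label{eq:B}
 B(f,g)=\int_\T\Big(\sum_i p_i\dot f_i\dot g_i
 -\sum_{i<j}b_{ij}(f_j-f_i)(g_j-g_i)\Big)\,dt .
\end{equation}
Writing $\gamma_i=(x_i,y_i)$, we see that (\ref{eq:stressed}) is
equivalent to
\begin{equation}\label{eq:weak}
 B\big((x_i),g\big)=B\big((y_i),g\big)=0\qquad\text{for all } g .
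\end{equation}
A collision-free periodic solution of (\ref{eq:nbp}) in the plane is
analytic, and it is a stressed system with $p_i=m_i$ and
$b_{ij}=m_im_ja(r_{ij})$.

Let $\Gamma=\bigcup_i\gamma_i(\T)$. A {\em face} is a connected
component of $\R^2\setminus\Gamma$. A {\em chord} is a segment
$[\gamma_i(t),\gamma_j(t)]$ with $i\neq j$. A {\em transversal crossing}
is a point $\gamma_i(s)=\gamma_j(t)$, where possibly $i=j$, such that
$\dot\gamma_i(s)$ and $\dot\gamma_j(t)$ are linearly independent.

Put $d_{ij}=\gamma_j-\gamma_i$. We define two symmetric $2\times2$
matrices of measures by their values on a continuous matrix field $A$:
\begin{align}
 \langle S^+,A\rangle&=\sum_{i<j}\int_\T b_{ij}\int_0^1
   d_{ij}\cdot A(\gamma_i+s\,d_{ij})\,d_{ij}\;ds\,dt,\label{eq:Splus}\\
 \langle S^-,A\rangle&=\sum_i\int_\T p_i\,
   \dot\gamma_i\cdot A(\gamma_i)\,\dot\gamma_i\;dt .\label{eq:Sminus}
\end{align}
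Both are positive semidefinite and have compact support. The first is
carried by the chords and the second by $\Gamma$. The {\em stress} of
the system is $S=S^+-S^-$.

We will use the fact that an analytic function on $\T$ is either
constant, or has finitely many zeros and finitely many intervals of
monotonicity.

\subsection{The stress function}
The following theorem is a form of the Maxwell--Cremona correspondence;
compare \cite{P}.

\begin{thm}\label{thm:airy}
For every stressed system there is a continuous function
$\varphi:\R^2\to\R$ with compact support such that, in the sense of
distributions,
\begin{equation}\label{eq:airy}
 \varphi_{yy}=S_{11},\qquad \varphi_{xy}=-S_{12},\qquad
 \varphi_{xx}=S_{22}.
\end{equation}
\end{thm}
\noindent\textbf{Proof:}
Let $X$ be a smooth vector field on $\R^2$. Then
\[
 \langle S,DX\rangle=\int_\T\Big(\sum_{i<j}b_{ij}\,d_{ij}\cdot
 \big(X(\gamma_j)-X(\gamma_i)\big)
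 -\sum_ip_i\,\dot\gamma_i\cdot\frac{d}{dt}X(\gamma_i)\Big)\,dt=0
\]
by (\ref{eq:weak}). Therefore
\begin{equation}\label{eq:div}
 (S_{11})_x+(S_{12})_y=0,\qquad (S_{12})_x+(S_{22})_y=0 .
\end{equation}
The choice $X(z)=z$ shows that the measure $\tr S$ has total mass zero.

Let $\mu=\tr S^++\tr S^-$. We claim that $\mu(D)\leq C\rho$ for every
disc $D$ of radius $\rho$. A chord meets $D$ in a segment of length at
most $2\rho$, so the inner integral in (\ref{eq:Splus}) contributes at
most $2\rho|d_{ij}|$. In (\ref{eq:Sminus}) we have
$p_i|\dot\gamma_i|^2\leq C(|\dot x_i|+|\dot y_i|)$. On each interval of
monotonicity of $x_i$, the integral of $|\dot x_i|$ over the times when
$\gamma_i\in D$ is at most $2\rho$, and the same is true for $y_i$. The
claim follows.

Define
\[
 \varphi(z)=\frac1{2\pi}\int\log|z-w|\;d(\tr S)(w).
\]
If $|z-w|$ is replaced by $\max(|z-w|,\varepsilon)$, the integral
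becomes a continuous function of $z$, and it changes by at most
\[
 \int_{|w-z|<\varepsilon}\log\frac{\varepsilon}{|z-w|}\,d\mu(w)
 =\int_0^\varepsilon\mu\{|w-z|<\rho\}\,\frac{d\rho}{\rho}
 \leq C\varepsilon .
\]
Hence $\varphi$ is continuous. It satisfies
$\Delta\varphi=S_{11}+S_{22}$. Since the total mass is zero, $\varphi$
and its derivatives tend to zero at infinity.

From (\ref{eq:div}) we get
$(S_{11})_{xx}=-(S_{12})_{xy}=(S_{22})_{yy}$ and
$(S_{11}+S_{22})_{xy}=-\Delta S_{12}$. So the distributions
$\varphi_{yy}-S_{11}$, $\varphi_{xy}+S_{12}$ and $\varphi_{xx}-S_{22}$
are harmonic. They tend to zero at infinity, hence they vanish. This is
(\ref{eq:airy}). Outside a large disc $\varphi$ is then affine, and as
it tends to zero, it vanishes there. \qed

\medskip
We call $\varphi$ the {\em stress function}. For orthogonal unit
vectors $e$ and $n$, formula (\ref{eq:airy}) gives
\begin{equation}\label{eq:en}
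 \partial_e^2\varphi=n\cdot Sn .
\end{equation}

\subsection{A maximum principle}

\begin{thm}\label{thm:max}
Assume that a stressed system has no transversal crossing. Then
\begin{enumerate}
\item[1.] $\varphi\leq0$ on $\R^2$;
\item[2.] on each face, either $\varphi<0$ everywhere, or
$\varphi\equiv0$ and no chord meets the face;
\item[3.] the second case holds for the unbounded face.
\end{enumerate}
\end{thm}

The proof rests on the observation that a string does not spoil the
convexity of $\varphi$ in the direction of its own tangent.

\begin{lem}\label{lem:tangent}
Let $z_0\in\R^2$, and let $e,n$ be orthogonal unit vectors. Assume that
$n\cdot\dot\gamma_i(t)=0$ whenever $\gamma_i(t)=z_0$. Then the function
$s\mapsto\varphi(z_0+se)$ is convex in a neighbourhood of $s=0$.
\end{lem}
Note that the assumption is empty if $z_0\notin\Gamma$.

\medskip
\noindent\textbf{Proof:}
Choose coordinates with $z_0=0$, $e=(1,0)$ and $n=(0,1)$. An index $i$
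for which $y_i$ is constant contributes nothing to $S^-_{22}$, so we
consider only the other indices. For them $y_i$ has finitely many
zeros. Hence there is $\delta>0$ such that $y_i(t)=0$ and
$|x_i(t)|\leq\delta$ imply $\gamma_i(t)=0$, and therefore
$\dot y_i(t)=0$. By compactness
\[
 \eta(\varepsilon):=\sup\big\{|\dot y_i(t)|\;:\;
 |x_i(t)|\leq\delta,\ |y_i(t)|\leq\varepsilon\big\}
 \longrightarrow0\qquad\text{as }\varepsilon\to0 ,
\]
where the supremum of the empty set is $0$.

Let $\chi\geq0$ be smooth with support in $(-\delta,\delta)$. Let
$\psi_\varepsilon\geq0$ be smooth with support in
$(-\varepsilon,\varepsilon)$ and with integral $1$. By (\ref{eq:en}),
and because $S^+_{22}\geq0$,
\begin{align*}
 \iint\varphi(x,y)\chi''(x)\psi_\varepsilon(y)\,dx\,dy
 &\geq-\sum_i\int_\T p_i\,\dot y_i^2\,\chi(x_i)\psi_\varepsilon(y_i)\,dt\\
 &\geq-C\eta(\varepsilon)\sum_i\int_\T|\dot y_i|\,\psi_\varepsilon(y_i)\,dt .
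\end{align*}
The last integral is at most the number of intervals of monotonicity of
$y_i$. Letting $\varepsilon\to0$ and using the continuity of $\varphi$,
we obtain $\int\varphi(x,0)\chi''(x)\,dx\geq0$. Thus $\varphi(\cdot,0)$
is convex on $(-\delta,\delta)$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:max}:}
Suppose that $\max\varphi>0$. The set $M$ on which the maximum is
attained is compact. Let $z_0$ be a point of $M$ farthest from the
origin. There is no transversal crossing, so some unit vector $n$ is
orthogonal to all the velocities at $z_0$. By Lemma~\ref{lem:tangent},
$\varphi$ is convex on a segment with midpoint $z_0$. A convex function
with an interior maximum is constant, so this segment lies in $M$. One
of its ends is farther from the origin than $z_0$. This contradiction
proves assertion 1.

On a face $W$ we have $\Delta\varphi=\tr S^+\geq0$. By the strong
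maximum principle for subharmonic functions, either $\varphi<0$ on $W$
or $\varphi\equiv0$ on $W$. In the second case $(\tr S^+)(W)=0$. If a
chord met $W$, then $\gamma_i(t)+s\,d_{ij}(t)$ would lie in $W$ for a
nonempty open set of pairs $(t,s)$. Since $b_{ij}|d_{ij}|^2>0$, this
would give $(\tr S^+)(W)>0$. This proves assertion 2. Assertion 3
follows because $\varphi$ has compact support. \qed

\section{Simple curves - convexity, positivity and uniqueness}
\label{sec:simple}

Let $q:\T\to\R^d$ be a closed curve. A {\em view} of $q$ is a plane
curve
\begin{equation}\label{eq:view}
 \gamma(t)=\left(\frac{\ell_1(q(t))}{\ell_0(q(t))},\,
 \frac{\ell_2(q(t))}{\ell_0(q(t))}\right),
\end{equation}
where $\ell_0,\ell_1,\ell_2$ are affine functions on $\R^d$ and
$\ell_0>0$ on $q(\T)$.

\begin{thm}\label{thm:main}
Let $N\geq2$ and $d\geq2$, let the masses be positive, and let $a$
satisfy (\ref{eq:force}). Let $q_i(t)=q(t+\tau_i)$ be a choreography. If
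$q$ has a simple view, then $q$ is a uniform motion on a circle centred
at the centre of mass.
\end{thm}

\begin{rem}\label{rem:views}
\begin{enumerate}
\item[a.] A plane curve is a view of itself. So the circle is the only
simple plane curve which carries a choreography.
\item[b.] Taking $\ell_0=1$ we get all linear projections to a plane.
\item[c.] In $\R^3$ the central projection from a point $o$ outside the
convex hull of $q(\T)$ is a view. To see this, take three linearly
independent affine functions vanishing at $o$, the first one positive on
the hull. Thus, unless the choreography is circular, each such point $o$
lies on a ray from $o$ which the curve meets at two different times of
its period.
\end{enumerate}
\end{rem}

Until the end of this section we fix a choreography and a simple view
$\gamma$. A function $f$ on $\T$ is identified with the $N$-tuple of its
shifts $f_i(t)=f(t+\tau_i)$. Let $H$ be the bilinear form
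\begin{equation}\label{eq:H}
 H(f,g)=\int_\T\Big(\sum_i m_i\dot f_i\dot g_i
 -\sum_{i<j}m_im_ja(r_{ij})(f_j-f_i)(g_j-g_i)\Big)\,dt .
\end{equation}
Equation (\ref{eq:nbp}) says that
\begin{equation}\label{eq:kernel}
 H(\ell\circ q,g)=0\quad\text{for every affine function $\ell$
 and every $N$-tuple $g$.}
\end{equation}

The first lemma reduces the problem to the setting of
Section~\ref{sec:tools}. It expresses the classical projective
invariance of statics.

\begin{lem}\label{lem:view}
Let $u=\ell_0\circ q$. The curves $\gamma_i(t)=\gamma(t+\tau_i)$, with
\[
 p_i=m_iu_i^2,\qquad b_{ij}=m_im_ja(r_{ij})\,u_iu_j,
\]
form a stressed system without transversal crossings. Its form $B$
satisfies
\begin{equation}\label{eq:HB}
 B(f,g)=H(uf,ug).
\end{equation}
\end{lem}
\noindent\textbf{Proof:}
All the functions involved are analytic, and $p_i,b_{ij}$ are positive.
There are no collisions, so the lags are distinct modulo $T$. Since
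$\gamma$ is simple, $\gamma_i(t)\neq\gamma_j(t)$ for $i\neq j$. Moreover
$\gamma_i(s)=\gamma_j(t)$ implies $s+\tau_i=t+\tau_j$ in $\T$, and then
the two velocities are equal. So there is no transversal crossing.

For arbitrary $N$-tuples $f,g$, with a prime for the time derivative,
we have the identities
\begin{align*}
 (u_if_i)'(u_ig_i)'&=u_i'\,(u_if_ig_i)'+u_i^2f_i'g_i',\\
 (u_jf_j-u_if_i)(u_jg_j-u_ig_i)&=(u_j-u_i)(u_jf_jg_j-u_if_ig_i)\\
 &\qquad+u_iu_j(f_j-f_i)(g_j-g_i).
\end{align*}
They give $H(uf,ug)=H(u,ufg)+B(f,g)$. The term $H(u,ufg)$ vanishes by
(\ref{eq:kernel}), which proves (\ref{eq:HB}). If $f$ is a coordinate
of $\gamma$, then $uf$ is $\ell_1\circ q$ or $\ell_2\circ q$. Hence
(\ref{eq:weak}) follows from (\ref{eq:HB}) and (\ref{eq:kernel}). \qed

\medskip
Now $\Gamma=\gamma(\T)$ is a Jordan curve. Let $\Omega$ be its interior
and let $\varphi$ be the stress function of the system.

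\begin{lem}\label{lem:convex}
We have $\varphi<0$ in $\Omega$ and $\varphi=0$ outside $\Omega$. The
domain $\Omega$ is convex, and $\dot\gamma$ never vanishes.
\end{lem}
\noindent\textbf{Proof:}
First, $\Gamma$ contains no segment. Otherwise the composition of
$\gamma$ with a nonconstant affine function would have infinitely many
zeros. It would then vanish identically, and the Jordan curve $\Gamma$
would lie in a line.

By Theorem~\ref{thm:max}, $\varphi=0$ on the exterior of $\Gamma$, and
no chord meets the exterior. By continuity $\varphi=0$ on $\Gamma$. A
chord is not contained in $\Gamma$, so it meets $\Omega$. By
Theorem~\ref{thm:max} again, $\varphi<0$ in $\Omega$.

Next we prove convexity. By Lemma~\ref{lem:tangent}, $\varphi$ is convex
on every segment contained in $\Omega$. Join two given points of
$\Omega$ by a path $c:[0,1]\to\Omega$, and choose $\varepsilon>0$ with
$\varphi\circ c\leq-\varepsilon$. Consider the set of those $s$ for which
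the segment $[c(0),c(s)]$ lies in $\Omega$. This set is open in $[0,1]$
and contains $0$. Each of these segments lies in
$\{\varphi\leq-\varepsilon\}$, which is a compact subset of $\Omega$.
Hence the set is also closed, and it contains $1$. So $\Omega$ is
convex.

Finally, suppose that $\dot\gamma(t_0)=0$, and put $z_0=\gamma(t_0)$.
Let $n$ be the inner normal of a supporting line of $\Omega$ at $z_0$.
Since $\Gamma$ contains no segment, $n\cdot(z-z_0)>0$ for every
$z\in\Gamma\setminus\{z_0\}$. Equation (\ref{eq:stressed}) for $i=1$ at
the time $t_0-\tau_1$ gives
\[
 p_1\,n\cdot\ddot\gamma(t_0)=\sum_{j\neq1}b_{1j}\,n\cdot(\gamma_j-z_0)>0 .
\]
On the other hand, let $o\in\Omega$, and let $\theta(t)$ be the polar
angle of $\gamma(t)-o$. As $\Omega$ is convex and $\gamma$ is simple,
$\theta$ is monotone. Thus $\dot\theta$ does not change sign and
vanishes at $t_0$, so
\[
 0=\ddot\theta(t_0)=\frac{\det\big(z_0-o,\ddot\gamma(t_0)\big)}{|z_0-o|^2}.
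\]
This holds for every $o\in\Omega$. Hence $\ddot\gamma(t_0)=0$, a
contradiction. \qed

\medskip
The next lemma is the main step of the proof.

\begin{lem}\label{lem:positive}
Let $f$ be a smooth function on $\T$, and let $F$ be the harmonic
function in $\Omega$ with the boundary values $F(\gamma(t))=f(t)$. Then
\begin{equation}\label{eq:positive}
 B(f,f)\;\geq\;\int_\Omega|\varphi|\,
 \big(F_{xx}^2+2F_{xy}^2+F_{yy}^2\big)\,dx\,dy .
\end{equation}
In particular $B(f,f)\geq0$, and $B(f,f)=0$ implies that $f$ is an
affine function of $\gamma$.
\end{lem}
\noindent\textbf{Proof:}
By Lemma~\ref{lem:convex}, $\gamma$ is a smooth embedding. So $\Omega$
has a smooth boundary, the boundary values are smooth, and
$F\in C^\infty(\overline\Omega)$ by \cite[Theorem 6.19]{GT}. Extend $F$
to a smooth function on $\R^2$, and put $A=\nabla F\otimes\nabla F$.

Since $f_i=F(\gamma_i)$, we have
$\dot\gamma_i\cdot A(\gamma_i)\dot\gamma_i=\dot f_i^{\,2}$. On a chord,
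the Cauchy--Schwarz inequality gives
\[
 \int_0^1d_{ij}\cdot A(\gamma_i+s\,d_{ij})\,d_{ij}\,ds
 =\int_0^1\Big(\frac{d}{ds}F(\gamma_i+s\,d_{ij})\Big)^2ds
 \geq(f_j-f_i)^2 .
\]
Comparing (\ref{eq:B}) with (\ref{eq:Splus}) and (\ref{eq:Sminus}), we
obtain
\begin{equation}\label{eq:BS}
 B(f,f)\geq\langle S^-,A\rangle-\langle S^+,A\rangle=-\langle S,A\rangle .
\end{equation}
We now use (\ref{eq:airy}) and integrate by parts:
\begin{align*}
 \langle S,A\rangle
 &=\int_{\R^2}\varphi\,\Big((F_x^2)_{yy}-2(F_xF_y)_{xy}+(F_y^2)_{xx}\Big)\,dx\,dy\\
 &=\int_{\R^2}2\varphi\,\big(F_{xy}^2-F_{xx}F_{yy}\big)\,dx\,dy .
\end{align*}
The third derivatives of $F$ have cancelled. The function $\varphi$
vanishes outside $\Omega$ and is negative in $\Omega$. In $\Omega$ we
have $F_{yy}=-F_{xx}$, so that
\[
 2(F_{xy}^2-F_{xx}F_{yy})=F_{xx}^2+2F_{xy}^2+F_{yy}^2 .
\]
Together with (\ref{eq:BS}) this proves (\ref{eq:positive}). If
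$B(f,f)=0$, then all second derivatives of $F$ vanish in $\Omega$, and
$F$ is affine there. \qed

\medskip
The last lemma gives an inequality in the opposite direction. We denote
by $q^1,\dots,q^d$ the Cartesian coordinates of $q$.

\begin{lem}\label{lem:velocity}
We have
\begin{equation}\label{eq:velocity}
 \sum_{\alpha=1}^dH(\dot q^\alpha,\dot q^\alpha)
 =\sum_{i<j}m_im_j\int_\T a'(r_{ij})\,r_{ij}\,\dot r_{ij}^{\,2}\,dt\;\leq\;0 ,
\end{equation}
with equality only if all the distances $r_{ij}$ are constant.
\end{lem}
\noindent\textbf{Proof:}
Differentiation of (\ref{eq:nbp}) gives
\[
 m_i\frac{d^3q_i}{dt^3}=\sum_{j\neq i}m_im_j\Big(a(r_{ij})(\dot q_j-\dot q_i)
 +a'(r_{ij})\,\dot r_{ij}\,(q_j-q_i)\Big).
\]
Take the scalar product with $-\dot q_i$, sum over $i$ and integrate
over $\T$. Since $(q_j-q_i)\cdot(\dot q_j-\dot q_i)=r_{ij}\dot r_{ij}$,
the result is
\[
 \int_\T\sum_im_i|\ddot q_i|^2\,dt
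 =\sum_{i<j}m_im_j\int_\T\Big(a(r_{ij})|\dot q_j-\dot q_i|^2
 +a'(r_{ij})\,r_{ij}\,\dot r_{ij}^{\,2}\Big)\,dt .
\]
This is the identity in (\ref{eq:velocity}). The rest follows from
$a'<0$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}:}
Let $E$ be the linear span of $\ell_0\circ q$, $\ell_1\circ q$ and
$\ell_2\circ q$. For a smooth function $h$ on $\T$ we have
$H(h,h)=B(h/u,h/u)$ by (\ref{eq:HB}). So Lemma~\ref{lem:positive} gives
\begin{equation}\label{eq:Hpos}
 H(h,h)\geq0,\qquad\text{and}\qquad H(h,h)=0\ \Longrightarrow\ h\in E .
\end{equation}

By (\ref{eq:kernel}) and (\ref{eq:Hpos}), the functions
$1,q^1,\dots,q^d$ belong to $E$. The closed curve $q$ is simple, because
its view is, so it does not lie in a line. Hence these functions span a
space of dimension at least $3$. Since $\dim E\leq3$, they span $E$, and
the curve lies in a plane. We identify this plane isometrically with
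$\R^2$, placing the origin at the mean value of $q$.

By (\ref{eq:Hpos}), each term on the left of (\ref{eq:velocity}) is
nonnegative. So all these terms vanish, and equality holds in
(\ref{eq:velocity}). This has two consequences: the distances $r_{ij}$
are constant, and the coordinates of $\dot q$ belong to $E$. The second
means that $\dot q=Lq+v$ for a constant $2\times2$ matrix $L$ and a
constant vector $v$. Taking mean values we find $v=0$.

The equation $\dot z=Lz$ has the nonconstant periodic solution $q$.
Therefore $L$ has eigenvalues $\pm\sqrt{-1}\,\omega$ with $\omega>0$,
and every nonzero solution runs around an ellipse centred at the origin.
One such solution is $q_2-q_1$, and its length is constant. Hence
$z\cdot Lz=0$ on a circle, so $L$ is skew-symmetric. Thus $q$ is a
uniform motion on a circle centred at the origin.

The centre of mass has zero acceleration and is periodic. So it is
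constant and equal to its mean value, which is the mean value of $q$.
\qed

\section{Choreographies with unequal masses}
\label{sec:masses}
In this section $a(r)=r^{-3}$. The lags are called {\em equally spaced}
if $\tau_k=kT_0/N$ for $k=1,\dots,N$, where $T_0$ is some period of $q$.

\begin{thm}\label{thm:masses}
Let $N\geq2$. Consider a Newtonian choreography with arbitrary positive
masses and equally spaced lags. If its curve has a simple view, then all
the masses are equal, and the solution is the rotating regular $N$-gon.
\end{thm}
\noindent\textbf{Proof:}
By Theorem~\ref{thm:main} the bodies rotate uniformly on a circle about
their centre of mass. Write $T_0=KT$ with an integer $K$. The $k$-th
body is ahead of $q(t)$ by the angle $2\pi kK/N$. These $N$ angles are
distinct modulo $2\pi$, because there are no collisions. So the bodies
occupy the vertices of a regular $N$-gon.

For $N=2$ and $N=3$, the centre of mass can be the centre of the polygon
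only if the masses are equal. For $N\geq4$ we use the theorem of Perko
and Walter \cite{PW}: positive masses at the vertices of a regular
$N$-gon, $N\geq4$, can rotate rigidly under Newtonian attraction only if
they are all equal. \qed

\begin{rem}
For arbitrary lags, Theorem~\ref{thm:main} identifies the choreographies
having a simple view with the relative equilibria in which all the
bodies lie on one circle centred at the centre of mass. Conversely, each
such relative equilibrium is a choreography. So on these curves the
question of unequal masses and unequal lags is equivalent to a question
about central configurations, namely Problem 12 of \cite{ACS}. For $N=4$
Hampton \cite{Ha} showed that the square with equal masses is the only
possibility.
\end{rem}

\section{Curves which carry no choreography}
\label{sec:buck}
Buck \cite{B} observed that most smooth closed curves in space carry
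approximate solutions of the $N$-body problem when $N$ is large. The
bodies are spread along the curve and move along it with a suitable
speed. One may ask whether a small deformation of the curve turns such a
motion into a true choreography. For a large open set of curves it does
not, however many bodies are used.

\begin{thm}\label{thm:buck}
Let $c:S^1\to\R^d$ be a $C^1$ curve whose image is not a round circle.
Assume that some view of $c$ is injective and has a nonvanishing
derivative. Then $c$ has a $C^1$ neighbourhood $\mathcal U$ with the
following property. For no $N$, no masses, no lags and no force law
satisfying (\ref{eq:force}) is there a choreography with
$q=\tilde c\circ\sigma$, where $\tilde c\in\mathcal U$ and
$\sigma:\T\to S^1$ is a homeomorphism.
\end{thm}
\noindent\textbf{Proof:}
The functions $\ell_0,\ell_1,\ell_2$ which define the given view of $c$
also define a view of every $\tilde c$ near $c$, and this view depends
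continuously on $\tilde c$ in the $C^1$ topology. Embeddings of a circle
form an open set. So for $\tilde c$ close to $c$, the curve
$\tilde c\circ\sigma$ has a simple view. If it carries a choreography,
then $\tilde c(S^1)$ is a round circle by Theorem~\ref{thm:main}. If
this happened arbitrarily close to $c$, then $c(S^1)$ would be a
Hausdorff limit of round circles of bounded radii. It would be a round
circle or a point, contrary to the assumptions. \qed

\medskip
The theorem applies to every smoothly embedded plane curve other than a
circle, and to every non-planar graph over a smoothly embedded plane
curve. Examples are the saddle $(\cos t,\sin t,\varepsilon\cos2t)$ with
$\varepsilon\neq0$ and the coils
\[
 \big((1+\rho\cos kt)\cos t,\ (1+\rho\cos kt)\sin t,\ \rho\sin kt\big),
 \qquad 0<\rho<1,\quad k=1,2,\dots
\]

\section{Crossings in general periodic solutions}
\label{sec:general}
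Section~\ref{sec:tools} does not require the bodies to share an orbit,
so it also restricts solutions which are not choreographies.

\begin{thm}\label{thm:general}
Consider a collision-free periodic solution of (\ref{eq:nbp}) in the
plane, with arbitrary positive masses. Then at least one of the
following holds:
\begin{enumerate}
\item[1.] an orbit crosses itself or another orbit transversally;
\item[2.] no segment joining two of the bodies ever meets the unbounded
component of the complement of the orbits.
\end{enumerate}
\end{thm}
\noindent\textbf{Proof:}
The solution is a stressed system, and Theorem~\ref{thm:max} applies.
\qed

\begin{cor}\label{cor:general}
Suppose that the orbits of such a solution are pairwise disjoint, and
that each of them is a point, a simple arc or a Jordan curve. Then one
of them is a Jordan curve which encloses all the others. In particular
the bodies cannot all swing back and forth along disjoint simple arcs.
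\end{cor}
\noindent\textbf{Proof:}
An arc or a Jordan curve contains no transversal crossing, so the second
alternative of Theorem~\ref{thm:general} holds. Let $K_i$ be the $i$-th
orbit, together with its interior if it is a Jordan curve. Any two of
these sets are disjoint or nested. The maximal ones are disjoint
continua, none of which separates the plane. So the complement of their
union is connected, and it is the unbounded component of the complement
of the orbits. If there were two maximal sets, a segment joining the
corresponding bodies would meet this component. Hence there is only one.
It contains the other orbits, so it is bounded by a Jordan curve. \qed

\section{Some remarks on the assumptions}
\label{sec:remarks}
Theorem~\ref{thm:main} is sharp in the number of self-intersections,
since the curve of the Eight has exactly one double point \cite{CM}. The
proof uses simplicity twice. At a transversal crossing
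Lemma~\ref{lem:tangent} is not available, and $\varphi$ may have a
positive maximum there. Also, at a double point the velocity need not be
a function of the position, and then it has no extension $F$ as in
Lemma~\ref{lem:positive}.

The condition $a'<0$ is used only in Lemma~\ref{lem:velocity}, and it
cannot be dropped. If $a$ is constant and the masses are equal, every
ellipse carries a choreography with equally spaced lags.

The method gives no information on the uniqueness of choreographies with
crossings, such as the linear chains of \cite{KZ,Y}. For curves without
a simple view it does not decide Chenciner's question.

\end{document}
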